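\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\E}{\mathcal E}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Hone}{\mathrm H^1}
\renewcommand{\Re}{\operatorname{Re}}

\title[The CKN inequality for spinors: a short proof]{A short proof of symmetry and symmetry breaking in the CKN inequality for spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolbeault, Esteban, Frank and Loss found explicit ranges of symmetry and of symmetry breaking for the Caffarelli-Kohn-Nirenberg (CKN) inequality for spinors on $\R^3$. We give a short proof of their theorem, with all of its quantitative bounds. Their spinorial interpolation inequality on the sphere is replaced by two identities between quadratic polynomials, which reduce the symmetry result to classical scalar inequalities. Two of the bounds improve in the process.
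\\[4pt]
\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Dolbeault, Esteban, Frank et Loss sur la sym\'etrie des spineurs optimaux dans l'in\'egalit\'e de Caffarelli-Kohn-Nirenberg. Deux identit\'es polynomiales ram\`enent le r\'esultat de sym\'etrie \`a des in\'egalit\'es scalaires classiques. Deux des estimations s'en trouvent am\'elior\'ees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result (I)}\label{Sec:Intro}

The optimizers of a rotation invariant inequality need not be radial. The standard example is the family of inequalities of Caffarelli, Kohn and Nirenberg~\cite{CKN}, which bound $\||x|^{-b}v\|_p$ by $\||x|^{-a}\nabla v\|_2$ for scalar functions $v$. Symmetry breaking was discovered there by Catrina and Wang~\cite{CW}. Its range was enlarged by Felli and Schneider~\cite{FS}, and Dolbeault, Esteban and Loss~\cite{DEL16} proved symmetry in the complementary range.

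In~\cite{DEFL}, Dolbeault, Esteban, Frank and Loss studied the analogue for spinors $\psi:\R^3\to\C^2$,
\begin{equation}\label{SCKN}\tag{SCKN}
\int_{\R^3}\frac{|\sigma\cdot\nabla\psi|^2}{|x|^{2\alpha}}\,dx\ge\mathcal C_{\alpha,\beta}\left(\int_{\R^3}\frac{|\psi|^p}{|x|^{\beta p}}\,dx\right)^{2/p},\qquad p=\frac6{1-2\alpha+2\beta}\,,
\end{equation}
in which
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We take $\alpha<\beta<\alpha+1$, that is, $2<p<6$. Derivatives are understood as distributions on $\R^3\setminus\{0\}$, and $\mathcal C_{\alpha,\beta}$ is the best constant among the spinors for which both integrals are finite. The inequality degenerates when $\alpha$ belongs to
\[
\Lambda:=\big\{k+\tfrac12:k\in\Z\setminus\{-1\}\big\}\,.
\]
Following~\cite{DEFL}, a spinor is called \emph{symmetric} if it equals $f(|x|)\,\chi$ or $f(|x|)\,\sigma\cdot\frac x{|x|}\,\chi$ for a complex-valued function $f$ and some $\chi\in\C^2$. The best constant among symmetric spinors is denoted by $\mathcal C^\star_{\alpha,\beta}$, and the problem is to decide when it equals $\mathcal C_{\alpha,\beta}$. In qualitative form, the answer is as follows; compare~\cite[Theorem~3]{DEFL}.

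\begin{theorem}\label{Thm:I}
Let $\alpha\notin\Lambda$ and $\alpha<\beta<\alpha+1$. Then~\eqref{SCKN} has an optimizer. There are numbers $\overline\alpha_\star\in(-1/2,0]$ and $\overline\alpha^\star\in[3/4,1)$, depending only on $\beta-\alpha$, with the following properties.
\begin{enumerate}
\item[\rm(i)] If $\overline\alpha_\star<\alpha<\overline\alpha^\star$, then $\mathcal C_{\alpha,\beta}=\mathcal C^\star_{\alpha,\beta}$ and every optimizer is symmetric.
\item[\rm(ii)] If $-1/2\le\alpha<\overline\alpha_\star$ or $\alpha>\overline\alpha^\star$, then $\mathcal C_{\alpha,\beta}<\mathcal C^\star_{\alpha,\beta}$.
\end{enumerate}
Each conclusion carries over from $(\alpha,\beta)$ to $(-1-\alpha,\beta-2\alpha-1)$.
\end{theorem}

Our purpose is to give a short proof of this theorem and of its quantitative form, which is stated next. No result of~\cite{DEFL} is used.

\section{The inequality on the cylinder and main result (II)}\label{Sec:Cylinder}

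Let $d\omega$ be the uniform probability measure on $\Sp$, let $L=x\wedge(-i\nabla)$ and set $D:=\sigma\cdot L$. We write $\Hone$ for $\Hone(\R\times\Sp,\C^2)$. For $\alpha\in\R$, let $C_{\alpha,p}$ be the best constant in
\begin{equation}\label{log}\tag{SCKN$_{\rm log}$}
\|\partial_s\phi\|_2^2+\big\|\big(D-\alpha+\tfrac12\big)\phi\big\|_2^2\ge C_{\alpha,p}\,\|\phi\|_p^2\qquad\forall\,\phi\in\Hone\,,
\end{equation}
where the norms refer to the measure $ds\,d\omega$.

\begin{lemma}\label{Lem:chvar}
If $\alpha\notin\Lambda$, the left side of~\eqref{log} is the square of an equivalent norm on $\Hone$. The substitution $\psi(r\omega)=r^{\alpha-1/2}\phi(\log r,\omega)$ then turns~\eqref{SCKN} into~\eqref{log}, with $\mathcal C_{\alpha,\beta}=(4\pi)^{1-2/p}\,C_{\alpha,p}$.
\end{lemma}

The symmetric spinors are now $f(s)\,\chi$ and $f(s)\,\sigma\cdot\omega\,\chi$, and $C^\star_{\alpha,p}$ is the best constant among them. By \emph{symmetry} we mean that $C_{\alpha,p}=C^\star_{\alpha,p}$ and that every optimizer is symmetric. By \emph{symmetry breaking} we mean that $C_{\alpha,p}<C^\star_{\alpha,p}$. With
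\begin{gather*}
R_0=\sqrt{(6-p)(3p-2)}\,,\\
R_1=\sqrt{3\,(19p^2-20p+12)}\,,\qquad R_2=\sqrt{3\,(11p^2-4p+12)}\,,
\end{gather*}
the curves introduced in~\cite{DEFL} are
\begin{align*}
\alpha_0&=\frac{4-R_0}{2(p-2)}\,,&\alpha_1&=\frac{2p^2-7p-6-R_1}{4p(p-2)}\,,&\alpha_2&=\frac{p^2-2p+24-2R_2}{2(p-2)(p+6)}\,,\\
\alpha_3&=\frac{6-p}{2(p-2)}\,,&\alpha_4&=\frac{3p-10+R_0}{4(p-2)}\,,&\alpha_5&=\frac{2p^2+5p-30+R_1}{4(p-2)(p+3)}\,.
\end{align*}

\begin{theorem}\label{Thm:II}
Let $2<p<6$. Inequality~\eqref{log} has an optimizer for every $\alpha\notin\Lambda$. There are $\alpha_\star=\alpha_\star(p)$ and $\alpha^\star=\alpha^\star(p)$ with
\[
-\tfrac12<\max\{\alpha_1,\alpha_2\}\le\alpha_\star\le\min\{0,\alpha_0\}\,,\qquad\max\big\{\tfrac34,\alpha_4\big\}\le\alpha^\star\le\alpha_5<1\,,
\]
such that
\begin{enumerate}
\item[\rm(i)] there is symmetry for $\alpha\in(\alpha_\star,\alpha^\star)\setminus\{1/2\}$,
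\item[\rm(ii)] there is symmetry breaking for $\alpha\in[-1/2,\alpha_\star)\cup(\alpha^\star,\infty)$.
\end{enumerate}
Both properties are preserved by the reflection $\alpha\mapsto-1-\alpha$. In addition, $C_{\alpha,p}=C^\star_{\alpha,p}$ for $\alpha\in\{\alpha_\star,\alpha^\star\}$, and
\begin{equation}\label{extra}
\alpha_\star\ge\tfrac12-\sqrt{8/(p^2-4)}\,.
\end{equation}
\end{theorem}

This contains the main result of~\cite{DEFL}, which is Theorem~6 there, and improves on it in two places. The lower bounds for $\alpha^\star$ in~\cite{DEFL} are $1/2$ and $\min\{\alpha_3,\alpha_4\}$, whereas here symmetry holds on $(1/2,3/4)$ for every $p$. The bound~\eqref{extra} is not in~\cite{DEFL}; it shows that $\alpha_\star(p)\to0$ as $p\to6$. We do not determine the exact thresholds.

The longest part of the proof in~\cite{DEFL} concerns the bounds $\alpha_0$, $\alpha_3$ and $\alpha_4$. It rests on an interpolation inequality on $\Sp$ for the operator $\mathcal K_\alpha=D^2+(1-2\alpha)D$, which is derived from a spinorial Hardy-Littlewood-Sobolev inequality, the Funk-Hecke formula and an induction on quotients of Gamma functions. This inequality is then combined with the Euler-Lagrange equation and a Keller-Lieb-Thirring estimate. Our main observation is that
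\begin{equation}\label{key}
\mathcal K_\alpha=(1+2\alpha)\,L^2-2\alpha\,D(D+2)=(1-\alpha)\,L^2+\alpha\,D(D-1)\,.
\end{equation}
The operators $D(D+2)$ and $D(D-1)$ are nonnegative, because the eigenvalues of $D$ are integers other than $-1$. Whatever the sign of $\alpha$, one of the two formulas therefore bounds $\mathcal K_\alpha$ from below by a multiple of the scalar operator $L^2$, and the spin disappears from the problem. A second saving comes from the parameter $\tau=2/(1-2\alpha)$. In terms of $\tau$ the energy is strictly monotone mode by mode, so that cases of equality have to be discussed only on the real line.

The other ideas have earlier sources. A complex-valued problem was reduced to a scalar one with a smaller angular coefficient by Bonheure, Dolbeault, Esteban, Laptev and Loss~\cite{BDELL}, through an optimization over the phase. Their inequality involves an Aharonov-Bohm field in the plane and is related to two-dimensional spinors in~\cite{DFW}. The scalar inequality that we need, Lemma~\ref{Lem:scalar}, is known from~\cite{DEL12} and~\cite{Lieb}, and we include a proof. Its first half is the argument of~\cite{DEL12}, rewritten without eigenvalue estimates or optimizers, and its second half is the classical symmetrization argument. The existence proof is the usual one~\cite{CW,DEFL}. The monotonicity is a reformulation of the scaling argument of~\cite{DELT,DEFL}. Symmetry breaking is obtained by the method of~\cite{FS}, and two of our three trial spinors are those of~\cite{DEFL}, written in Cartesian coordinates.

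Section~\ref{Sec:Prelim} introduces $\tau$ and states the three classical sharp inequalities on which we rely. Sections~\ref{Sec:Existence} to~\ref{Sec:Breaking} deal with existence, monotonicity, symmetry and symmetry breaking, in this order. The two theorems are deduced in Section~\ref{Sec:Proof}.

\medskip\noindent{\bf Notation.} The exponent $p\in(2,6)$ is fixed. The norm $\|\cdot\|_q$ is taken over $\R$, $\Sp$ or $\R\times\Sp$, according to the domain of the function, and $\nabla_\omega$ is the gradient on $\Sp$.

\section{Changes of variables and classical inequalities}\label{Sec:Prelim}

The rule $(\sigma\cdot a)(\sigma\cdot b)=a\cdot b+i\,\sigma\cdot(a\wedge b)$, together with $L\wedge L=iL$ and $\omega\wedge L+L\wedge\omega=2i\omega$, gives the standard identities (see~\cite[Section~4.6]{Thaller})
\begin{equation}\label{algebra}
\begin{gathered}
D^2+D=L^2=-\Delta_\Sp\,,\qquad(D+1)\,\sigma\cdot\omega=-\,\sigma\cdot\omega\,(D+1)\,,\\
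\sigma\cdot\nabla=\sigma\cdot\omega\,\big(\partial_r-r^{-1}D\big)\,.
\end{gathered}
\end{equation}
The symmetric operator $D$ preserves the $\C^2$-valued spherical harmonics of degree $\ell$. On this space $(D-\ell)(D+\ell+1)=0$, and $D=0$ if $\ell=0$. Hence every $\phi\in\Hone$ has an orthogonal decomposition
\[
\phi=\sum_{k\in\Z\setminus\{-1\}}\phi_k\,,\qquad D\phi_k=k\,\phi_k\,,\qquad\|\nabla_\omega\phi\|_2^2=\sum_kk(k+1)\,\|\phi_k\|_2^2\,,
\]
in which $\phi_0$ does not depend on $\omega$. The second identity in~\eqref{algebra} shows that $D=-2$ on the spinors $\sigma\cdot\omega\,\chi$ with $\chi\in\C^2$.

\begin{proof}[Proof of Lemma~\ref{Lem:chvar}]
The quotient $(k-\alpha+\frac12)^2/(k^2+k+1)$ is positive on $\Z\setminus\{-1\}$ and tends to $1$ as $|k|\to\infty$. This proves the first assertion.

Let $A=D-\alpha+\frac12$. By~\eqref{algebra}, the two integrals in~\eqref{SCKN} are $4\pi\|(\partial_s-A)\phi\|_2^2$ and $4\pi\|\phi\|_p^p$. They are finite if $\phi\in\Hone$. Conversely, assume that they are finite and expand $\phi$ in an orthonormal basis of eigenfunctions of $A$. Each coefficient $f\in\mathrm L^p(\R)$ satisfies $f'-af\in\mathrm L^2(\R)$, where $a\in\R\setminus\{0\}$ is the eigenvalue. The Fourier transform shows that $f\in\Hone(\R)$ and $\|f'-af\|_2^2=\|f'\|_2^2+a^2\|f\|_2^2$. Summing gives $\|(\partial_s-A)\phi\|_2^2=\|\partial_s\phi\|_2^2+\|A\phi\|_2^2$, and in particular $\phi\in\Hone$.
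\end{proof}

\subsection{Three classical inequalities}
The function
\[
U(t):=\big(\tfrac p2\big)^{\frac1{p-2}}\big(\cosh\tfrac{(p-2)t}2\big)^{-\frac2{p-2}}
\]
satisfies
\begin{equation}\label{ODE}
U''=U-U^{p-1}\,,\qquad(U')^2=U^2-\tfrac2p\,U^p\,.
\end{equation}
Let $K:=\|U\|_p^{p-2}$. Besides the Sobolev and Rellich theorems and the Brezis-Lieb lemma, we use the following results on real-valued functions.

\smallskip\noindent$\bullet$ \emph{Sz.-Nagy's inequality}~\cite{Nagy}. For $f\in\Hone(\R)$,
\begin{equation}\label{Nagy}
\|f'\|_2^2+\|f\|_2^2\ge K\,\|f\|_p^2\,,
\end{equation}
with equality exactly for the multiples of the translates of $U$. Since $\big||f|'\big|\le|f'|$, the inequality extends to vector-valued functions.

\smallskip\noindent$\bullet$ \emph{Sobolev's inequality on the sphere}~\cite{BVV,Beckner}. For $w\in\Hone(\Sp)$ and $2<q<\infty$,
\begin{equation}\label{Sphere}
\|w\|_q^2\le\|w\|_2^2+\tfrac{q-2}2\,\|\nabla_\omega w\|_2^2\,.
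\end{equation}

\smallskip\noindent$\bullet$ \emph{Schwarz symmetrization}~\cite[Theorem~3.4 and Lemma~7.17]{LL}. If $0\le v\in\Hone(\R^3)$ is replaced by its symmetric decreasing rearrangement $v^*$, then $\int|\nabla v|^2\,dx$ does not increase and, for $b>0$, $\int|x|^{-b}v^p\,dx$ does not decrease.

\subsection{A rescaling}
For $\alpha\ne1/2$, set
\[
\tau:=\frac2{1-2\alpha}\,,\qquad\text{that is,}\qquad\alpha=\frac12-\frac1\tau\,.
\]
The map $\alpha\mapsto\tau$ is increasing from $[-1/2,1/2)$ onto $[1,\infty)$ and from $(1/2,\infty)$ onto $(-\infty,0)$. In the variable $t=s/|\tau|$, the quotient minimized in~\eqref{log} becomes $|\tau|^{-1-2/p}\,\E_\tau[\phi]/\|\phi\|_p^2$, where
\[
\E_\tau[\phi]:=\|\partial_t\phi\|_2^2+\|(1+\tau D)\phi\|_2^2=\|\partial_t\phi\|_2^2+\sum_k(1+\tau k)^2\,\|\phi_k\|_2^2\,.
\]
From now on we work in the variables $(t,\omega)$. For a unit vector $\chi\in\C^2$, the symmetric spinors $f\chi$ and $f\,\sigma\cdot\omega\,\chi$ have modulus $|f|$ and respective energies
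\[
\|f'\|_2^2+\|f\|_2^2\qquad\text{and}\qquad\|f'\|_2^2+(1-2\tau)^2\,\|f\|_2^2\,.
\]
If $\alpha\ge-1/2$, then $|1-2\tau|\ge1$, and~\eqref{Nagy} gives $C^\star_{\alpha,p}=|\tau|^{-1-2/p}K$. For $\alpha\ge-1/2$ with $\alpha\ne1/2$, we conclude that
\begin{equation}\label{S}
C_{\alpha,p}=C^\star_{\alpha,p}\iff\tau\in\Sy:=\big\{\tau\in\R:\E_\tau[\phi]\ge K\|\phi\|_p^2\ \text{ for all }\phi\in\Hone\big\}\,.
\end{equation}
The set $\Sy$ is closed, since $\E_\tau[\phi]$ is continuous in $\tau$ for each $\phi$.

\section{Existence of an optimizer}\label{Sec:Existence}

\begin{proposition}\label{Prop:existence}
If $\alpha\notin\Lambda$, then $c:=\inf\big\{\E_\tau[\phi]:\phi\in\Hone,\ \|\phi\|_p=1\big\}$ is attained.
\end{proposition}

\begin{proof}
A minimizing sequence $(\phi^n)$ is bounded in $\Hone$ by Lemma~\ref{Lem:chvar}. Sobolev's inequality on the sets $Z_j=(j,j+1)\times\Sp$ gives
\[
1=\sum_{j\in\Z}\|\phi^n\|_{\mathrm L^p(Z_j)}^p\le\mathrm{const}\cdot\|\phi^n\|_{\Hone}^2\,\sup_j\|\phi^n\|_{\mathrm L^p(Z_j)}^{p-2}\,.
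\]
After translations, $\|\phi^n\|_{\mathrm L^p(Z_0)}$ is therefore bounded away from zero. As $p<6$, Rellich's theorem provides a subsequence that converges weakly in $\Hone$ and almost everywhere to some $\phi\ne0$. Let $m=\|\phi\|_p\le1$. The Brezis-Lieb lemma~\cite{BL} states that $\|f_n\|_p^p-\|f_n-f\|_p^p\to\|f\|_p^p$ whenever $(f_n)$ is bounded in $\mathrm L^p$ and $f_n\to f$ almost everywhere. With $f_n=|\phi^n|$, it yields
\[
\liminf\|\phi^n-\phi\|_p^2\ge(1-m^p)^{2/p}\ge1-m^2\,.
\]
By weak convergence, $c=\E_\tau[\phi]+\lim\E_\tau[\phi^n-\phi]\ge\E_\tau[\phi]+c\,(1-m^2)$. Thus $\phi/m$ is a minimizer.
\end{proof}

\section{A monotonicity property}\label{Sec:Monotonicity}

\begin{proposition}\label{Prop:monotone}
Let $\tau_0\in\Sy$ with $|\tau_0|\ge1$, and let $\tau/\tau_0>1$. Then $\tau\in\Sy$, and $\E_\tau[\phi]=K\|\phi\|_p^2$ holds only if $\phi=U(t-t_0)\,\chi$ for some $t_0\in\R$ and $\chi\in\C^2$.
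\end{proposition}

\begin{proof}
For an integer $k\ne0$ and $|\tau|\ge1$, we have $|1+\tau k|=|\tau||k|+\operatorname{sign}(\tau k)$. Hence $|1+\tau k|>|1+\tau_0k|$ for all $k\ne0$, and
\[
\E_\tau[\phi]\ge\E_{\tau_0}[\phi]\ge K\|\phi\|_p^2\,.
\]
If equality holds throughout for some $\phi\ne0$, then $\phi=\phi_0$ depends only on $t$. By~\eqref{Nagy}, the function $f=|\phi|$ is a positive multiple of a translate of $U$, and $|f'|=|\phi'|$. Since $|\phi'|^2=|f'|^2+f^2\,|(\phi/f)'|^2$, the spinor $\phi/f$ is constant.
\end{proof}

\section{A symmetry result}\label{Sec:Symmetry}

In view of Proposition~\ref{Prop:monotone}, it is enough to exhibit one positive and one negative element of $\Sy$.

\subsection{A scalar inequality on the cylinder}

\begin{lemma}\label{Lem:scalar}
Let $M=\frac{2(p-2)}{6-p}$ or $M=4$. Then
\begin{equation}\label{scalar}
\|\partial_t\phi\|_2^2+\|\phi\|_2^2+M\,\|\nabla_\omega\phi\|_2^2\ge K\,\|\phi\|_p^2\qquad\forall\,\phi\in\Hone\,.
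\end{equation}
\end{lemma}

\begin{proof}
Replacing $\phi$ by $u=|\phi|$ does not increase the left side. By density, it suffices to consider a Lipschitz function $u\ge0$ with compact support.

\smallskip\noindent$\rhd$ \emph{The case $M=\frac{2(p-2)}{6-p}$.} Let $\theta=\frac{p-2}{2p}$ and $c_\theta=\theta^{-\theta}(1-\theta)^{\theta-1}$. For $a,b\ge0$,
\begin{equation}\label{Young}
c_\theta\,a^\theta\,b^{1-\theta}=\inf_{\kappa>0}\big(\kappa^{2-2\theta}a+\kappa^{-2\theta}b\big)\le a+b\,.
\end{equation}
Applying~\eqref{Nagy} to $f(\kappa t)$ and minimizing over $\kappa$, we get $K\|f\|_p^2\le c_\theta\|f'\|_2^{2\theta}\|f\|_2^{2-2\theta}$. We use this for $f=u(\cdot,\omega)$ and take the $\mathrm L^{p/2}$ norm in $\omega$. Set
\[
g(\omega)=\|\partial_tu(\cdot,\omega)\|_2\,,\qquad w(\omega)=\|u(\cdot,\omega)\|_2\,,\qquad q=\tfrac{2(p+2)}{6-p}\,.
\]
Since $\frac1p=\frac\theta2+\frac{1-\theta}q$, H\"older's inequality and~\eqref{Young} give
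\[
K\|u\|_p^2\le c_\theta\,\big\|g^\theta w^{1-\theta}\big\|_p^2\le c_\theta\,\|g\|_2^{2\theta}\,\|w\|_q^{2-2\theta}\le\|\partial_tu\|_2^2+\|w\|_q^2\,.
\]
Now $\frac{q-2}2=M$, and $|\nabla_\omega w(\omega)|\le\|\nabla_\omega u(\cdot,\omega)\|_2$ by the Cauchy-Schwarz inequality. So~\eqref{Sphere} yields $\|w\|_q^2\le\|u\|_2^2+M\|\nabla_\omega u\|_2^2$, as required.

\smallskip\noindent$\rhd$ \emph{The case $M=4$.} The function $v(r\omega)=r^{-1/2}\,u\big(\frac12\log r,\omega\big)$ satisfies
\begin{align*}
\frac1{2\pi}\int_{\R^3}|\nabla v|^2\,dx&=\|\partial_tu-u\|_2^2+4\,\|\nabla_\omega u\|_2^2=\|\partial_tu\|_2^2+\|u\|_2^2+4\,\|\nabla_\omega u\|_2^2\,,\\
\frac1{8\pi}\int_{\R^3}\frac{v^p}{|x|^{3-p/2}}\,dx&=\|u\|_p^p\,.
\end{align*}
We may therefore replace $v$ by $v^*$. This replaces $u$ by a function of $t$ alone, which lies in $\Hone(\R)$ because $v^*\in\Hone(\R^3)$ is bounded and compactly supported. For such a function,~\eqref{scalar} is~\eqref{Nagy}.
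\end{proof}

\subsection{From scalars to spinors}
Here is the central step of the proof.

\begin{proposition}\label{Prop:symmetry}
Assume that~\eqref{scalar} holds for some $M\in(0,4]$, and let $\rho=\sqrt{1+2M}$. Then $\frac12(1+\rho)$ and $-(1+\rho)$ belong to $\Sy$.
\end{proposition}

\begin{proof}
By the decomposition $\phi=\sum_k\phi_k$, the energy $\E_\tau[\phi]$ is at least the left side of~\eqref{scalar} as soon as
\[
(1+\tau k)^2\ge1+M\,k(k+1)\qquad\forall\,k\in\Z\setminus\{-1\}\,.
\]
In terms of $\tau$, the identities~\eqref{key} read
\begin{align*}
(1+\tau k)^2&=1+2\tau(\tau-1)\,k(k+1)+\tau(2-\tau)\,k(k+2)\\
&=1+\tfrac12\tau(\tau+2)\,k(k+1)+\tfrac12\tau(\tau-2)\,k(k-1)\,.
\end{align*}
For $\tau=\frac12(1+\rho)\in(1,2]$, we use the first line: $2\tau(\tau-1)=M$, and the last term is nonnegative because $k\ne-1$. For $\tau=-(1+\rho)$, we use the second line: $\frac12\tau(\tau+2)=M$, and the last term is nonnegative for every integer $k$.
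\end{proof}

\begin{remark}
By~\cite{DEL16}, Inequality~\eqref{scalar} holds with $M=(p^2-4)/8$. This deeper result is not needed for our theorems. Inserted in Proposition~\ref{Prop:symmetry}, it gives $\rho=p/2$ and the better bounds $\alpha_\star\le\frac12-\frac4{p+2}$ and $\alpha^\star\ge\frac12+\frac2{p+2}$.
\end{remark}

\section{Linear instability and symmetry breaking}\label{Sec:Breaking}

For $\delta>0$, let
\[
\mu_\delta:=\tfrac14\Big(2-p+\sqrt{(p+2)^2+8p(p-2)\,\delta}\,\Big)>1\,.
\]
This is the positive solution of $\mu+\frac2p\,\mu(\mu-1)=1+(p-2)\,\delta$, and $\mu_1=p/2$.

\begin{lemma}\label{Lem:variation}
Let $\xi=(\xi_1,\xi_2)$ be a smooth spinor on $\Sp$ with $\int\xi\,d\omega=0$, $\|\xi\|_2=1$ and $\delta:=\|\Re\xi_1\|_2^2>0$. If $\tau\in\Sy$, then $\|(1+\tau D)\xi\|_2\ge\mu_\delta$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_\delta$ and $W=U^\mu$. By~\eqref{ODE} and the choice of $\mu$,
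\[
-W''+\mu^2\,W=\big(1+(p-2)\,\delta\big)\,U^{p-2}\,W\,,
\]
so that
\[
I:=\big(1+(p-2)\,\delta\big)\int_\R U^{p-2}\,W^2\,dt=\|W'\|_2^2+\mu^2\,\|W\|_2^2\,.
\]
Take $\phi=U\chi+\varepsilon\,W\xi$ with $\chi=(1,0)$. The mixed terms in the energy vanish, because $D\chi=0$ and $\xi$ has mean zero. Using~\eqref{ODE} again, we find
\[
\E_\tau[\phi]=\|U\|_p^p+\varepsilon^2\Big(\|W'\|_2^2+\|(1+\tau D)\xi\|_2^2\,\|W\|_2^2\Big)\,.
\]
Next, $\phi=U(\chi+z)$, where $z=\varepsilon\,U^{\mu-1}\xi$ is uniformly $O(\varepsilon)$, and
\[
|\chi+z|^p=1+p\Re z_1+\tfrac p2\big(|z|^2+(p-2)(\Re z_1)^2\big)+O(|z|^3)\,.
\]
Hence $\|\phi\|_p^p=\|U\|_p^p+\frac p2\,\varepsilon^2I+O(\varepsilon^3)$ and $K\|\phi\|_p^2=\|U\|_p^p+\varepsilon^2I+O(\varepsilon^3)$. If $\tau\in\Sy$, it follows that
\[
0\le\E_\tau[\phi]-K\|\phi\|_p^2=\varepsilon^2\Big(\|(1+\tau D)\xi\|_2^2-\mu^2\Big)\|W\|_2^2+O(\varepsilon^3)\,,
\]
and we let $\varepsilon\to0$.
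\end{proof}

\begin{proposition}\label{Prop:breaking}
Every $\tau\in\Sy$ satisfies
\[
|1+\tau|\ge\mu_{2/3}\,,\qquad|1-2\tau|\ge\mu_{1/3}\,,\qquad\sqrt{1+2\tau^2}\ge p/2\,.
\]
\end{proposition}

\begin{proof}
For $a,b\in\R$, let $\xi_{a,b}=\big(a\,\omega_3,\,b\,(\omega_1+i\omega_2)\big)$. This spinor has mean zero and $\|\xi_{a,b}\|_2^2=(a^2+2b^2)/3$. After normalization, it has $\delta=a^2/(a^2+2b^2)$. Since $\xi_{1,1}=\sigma\cdot\omega\,\chi$ with $\chi=(1,0)$, we have $D\xi_{1,1}=-2\,\xi_{1,1}$. From $L\omega_3=(-i\omega_2,i\omega_1,0)$ we get $D\xi_{1,0}=\xi_{0,-1}$. By linearity, $D\xi_{2,-1}=\xi_{2,-1}$. Thus
\begin{align*}
(1+\tau D)\,\xi_{2,-1}&=(1+\tau)\,\xi_{2,-1}\,,&\delta&=2/3\,,\\
(1+\tau D)\,\xi_{1,1}&=(1-2\tau)\,\xi_{1,1}\,,&\delta&=1/3\,,\\
(1+\tau D)\,\xi_{1,0}&=\xi_{1,-\tau}\,,&\delta&=1\,.
\end{align*}
Lemma~\ref{Lem:variation} gives the three inequalities.
\end{proof}

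The third spinor is used only for~\eqref{extra}. It is the scalar perturbation of~\cite{FS}, and it mixes the eigenvalues $1$ and $-2$ of $D$. A gain from such mixing was anticipated in~\cite[Section~7]{DEFL}, where work of Esteban and Frank in this direction is mentioned.

\section{Proof of the two theorems}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:II}]
Optimizers exist by Proposition~\ref{Prop:existence}. Multiplication by $\sigma\cdot\omega$ is an involution of $\Hone$ that preserves $|\phi|$, $|\partial_s\phi|$ and the class of symmetric spinors. By~\eqref{algebra},
\[
\big(D-\alpha+\tfrac12\big)\,\sigma\cdot\omega=-\,\sigma\cdot\omega\,\big(D-(-1-\alpha)+\tfrac12\big)\,,
\]
which proves the assertion on the reflection.

By Lemma~\ref{Lem:scalar}, Proposition~\ref{Prop:symmetry} applies with $\rho=3$ and with $\rho=\rho_0:=R_0/(6-p)$. As $\Sy$ is closed, we can define
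\[
\tau_+:=\min\big(\Sy\cap[1,\infty)\big)\,,\qquad\tau_-:=\max\big(\Sy\cap(-\infty,0]\big)\,.
\]
For $\rho\in\{3,\rho_0\}$, Propositions~\ref{Prop:symmetry} and~\ref{Prop:breaking} give
\begin{equation}\label{bounds}
\begin{gathered}
\max\Big\{\mu_{2/3}-1\,,\ \tfrac12(1+\mu_{1/3})\,,\ \sqrt{(p^2-4)/8}\,\Big\}\le\tau_+\le\tfrac12(1+\rho)\,,\\
1+\mu_{2/3}\le-\tau_-\le1+\rho\,.
\end{gathered}
\end{equation}
Set $\alpha_\star=\frac12-\frac1{\tau_+}$ and $\alpha^\star=\frac12-\frac1{\tau_-}$. By~\eqref{S}, $C_{\alpha,p}=C^\star_{\alpha,p}$ at these two points. The range in (i) corresponds to $\tau>\tau_+$ or $\tau<\tau_-$, where Proposition~\ref{Prop:monotone} gives symmetry. The range in (ii) corresponds to $\tau\in[1,\tau_+)\cup(\tau_-,0)$, which does not meet $\Sy$, so there is symmetry breaking by~\eqref{S}.

It remains to rewrite~\eqref{bounds} in terms of $\alpha$. The choice $\rho=3$ gives $\alpha_\star\le0$ and $\alpha^\star\ge3/4$, and the third entry of the maximum gives~\eqref{extra}. We have $12\,\mu_{2/3}=R_1-3(p-2)$ and $12\,\mu_{1/3}=R_2-3(p-2)$. Rationalizing the denominators, we obtain
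\begin{align*}
\frac1{1+\rho_0}&=\frac{R_0+p-6}{4(p-2)}=\alpha_4-\frac12=\frac12\Big(\frac12-\alpha_0\Big)\,,\\
\frac1{\mu_{2/3}-1}&=\frac{R_1+3p+6}{4p(p-2)}=\frac12-\alpha_1\,,\\
\frac2{1+\mu_{1/3}}&=\frac{R_2+3p-18}{(p-2)(p+6)}=\frac12-\alpha_2\,,\\
\frac1{1+\mu_{2/3}}&=\frac{R_1+3p-18}{4(p-2)(p+3)}=\alpha_5-\frac12\,.
\end{align*}
So~\eqref{bounds} yields $\max\{\alpha_1,\alpha_2\}\le\alpha_\star\le\alpha_0$ and $\alpha_4\le\alpha^\star\le\alpha_5$. Finally, $\alpha_2>-1/2$ and $\alpha_5<1$ because $\mu_\delta>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:I}]
The exponent $p$ depends only on $\beta-\alpha$, which is unchanged by the map $(\alpha,\beta)\mapsto(-1-\alpha,\beta-2\alpha-1)$. By Lemma~\ref{Lem:chvar}, the result follows from Theorem~\ref{Thm:II} with $\overline\alpha_\star=\alpha_\star(p)$ and $\overline\alpha^\star=\alpha^\star(p)$.
\end{proof}

\end{document}
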